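\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\hd}[1]{\bigskip\noindent\textbf{#1}\ }

\title{Lower bounds for unramified Iwasawa modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The purpose of this note is to bound the class groups in $p$-adic Lie extensions from below. In particular we show that the pseudo-nullity conjecture for the division tower of an elliptic curve cannot be improved, even by one codimension, and that its analogue for $1$-motives is false.

Let $p$ be a prime and $k$ a number field. Let $k_\infty/k$ be a Galois extension which contains $\mu_{p^\infty}$ and is unramified outside a finite set $S$ of places, and whose group $\G$ is a $p$-adic Lie group of dimension $d$. Put $\Lambda=\Z_p[[\G]]$. A finitely generated $\Lambda$-module $M$ has the Iwasawa adjoints $E^i(M)=\mathrm{Ext}^i_\Lambda(M,\Lambda)$ and the codimension
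$$
j(M)=\min\{\,i\mid E^i(M)\neq0\,\}.
$$
It is torsion if $j(M)\geq1$, and pseudo-null if $j(M)\geq2$. We write $\lambda(M)$ for the supremum of the $\Z_p$-ranks of those quotients of $M$ which are finitely generated over $\Z_p$.

Our object is the Galois group $X=X(k_\infty)$ of the largest abelian pro-$p$-extension of $k_\infty$ in which every prime splits completely. It is a finitely generated torsion module \cite{OV}, and it is the global part of an adjoint. Indeed, let $X_S$ be the $S$-ramified Iwasawa module. For $d\geq4$ Jannsen's spectral sequence \cite{Ja} gives
$$
E^1(X_S)\cong\varprojlim_{k'}H^2(G_S(k'),\Z_p),
$$
and by Poitou--Tate duality $X(-1)$ is the submodule of locally trivial classes.

More generally, for a discrete Galois module $A\cong(\Q_p/\Z_p)^r$ unramified outside $S$, let $Y(A)$ be the Pontrjagin dual of the fine Selmer group
$$
\ker\Bigl(H^1(k_\infty,A)\to\prod_wH^1(k_{\infty,w},A)\Bigr).
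$$
If $E$ is an elliptic curve and $k_\infty=k(E[p^\infty])$, then $Y(E[p^\infty])$ is the tensor product of $X$ with the dual of $T_pE$. In this case Conjecture B of Coates and Sujatha \cite{CS} (see also \cite{Li}) amounts to $j(X)\geq2$.

\hd{Examples} (a) Iwasawa \cite{Iw} used genus theory to construct $\Z_p$-extensions with positive $\mu$-invariant. Hajir and Maire \cite{HM} extended this to certain non-commutative groups. The construction needs completely split primes, and these do not exist in our $k_\infty$.

(b) If $k_\infty$ is a CM field, then $X$ need not be pseudo-null, as Hachimori and Sharifi have shown \cite{HS}. The division tower of an elliptic curve is never a CM field.

(c) For $k_n=k(E[p^n])$, there are lower bounds for the $p$-adic valuation of the class number by Sairaiji and Yamauchi \cite{SY}, Garnek \cite{Ga} and Ohshita \cite{Oh}. They come from Mordell--Weil or Selmer groups and are linear in $n$. Such bounds are compatible with $X$ being finitely generated over $\Z_p$, hence with $j(X)=4$ when $E$ has no complex multiplication. For such curves we know of no earlier example in which the $p$-rank $\rk_p\Cl(k_n)$ is unbounded.

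\medskip\noindent
For an elliptic curve $E/\Q$ without complex multiplication, let $P_n$ be the image of Galois in $PGL_2(\Z/p^n)$. By Serre's theorem \cite{Se}, $|P_n|$ is a positive constant times $p^{3n}$ for large $n$. Call an integer $a$ \emph{supersingular of length $s$} if it is a product of $s$ distinct primes $q\nmid 6p$ at which $E$ has good supersingular reduction. By Elkies' theorem \cite{El}, such integers exist for every $E$, $p$ and $s$. Our main result is as follows.

\hd{Theorem 1} \emph{(a) Let $E/\Q$ be an elliptic curve without complex multiplication, let $p$ be any prime, and let $a$ be supersingular of length $s\geq2$. Put $k=\Q(\sqrt[p]{a})$, $k_n=k(E[p^n])$ and $k_\infty=k(E[p^\infty])$. Then}
$$
j(X)\leq2,\qquad\text{\emph{and}}\qquad
\rk_p\Cl(k_n)\geq\frac{s-1}{2}\,|P_n|-3\quad(n\geq2).
$$
\emph{(b) For every compact $p$-adic Lie group $\G$ and every $N$ there are constants $c>0$ and $t_0$ with the following property. Let $k_\infty/k$ be an extension as above with group $\G$ and $[k:\Q]\leq N$, in which $t\geq t_0$ primes not above $p$ are infinitely ramified. Then}
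$$
\lambda(X)\geq c\,t^2 .
$$
\emph{(c) If $k_\infty=\Q(\mu_{p^\infty},b^{1/p^\infty})$, where the positive integer $b$ has $t\geq1$ prime divisors different from $p$, then}
$$
\lambda(X)\geq(t-1)^2 .
$$
\emph{If $k_\infty=\Q(E[p^\infty])$, where the denominator of the $j$-invariant of $E/\Q$ has $t\geq1$ prime divisors different from $p$, then}
$$
\lambda(X)\geq1^2+2^2+\dots+t^2-1 .
$$

\medskip\noindent
So in (a) the conjectured inequality $j(X)\geq2$ can only hold with equality. We do \textbf{not} prove that conjecture here. Nor do we know whether, for odd $p$, one can have $j(X)\leq 2$ with $k=\Q$.

Part (a) follows Iwasawa's idea. What makes it applicable is that the supersingular primes have residue degree at most $2$ in the $PGL_2$-subtower. In (b) and (c), Kummer theory alone gives bounds which are linear in $t$. The additional factors come from mapping $X$ to representations of growing dimension, which need not be semisimple. Symmetric powers of a Kummer representation were used in a related way by Schaefer and Stubley \cite{SS} for the fields $\Q(\sqrt[p]{N})$.

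\section{Some applications}

We postpone the proof to Section 3 and first draw some conclusions about class groups. To begin with, the order of growth in Theorem 1 (a) is the right one.

\hd{Corollary 2} \emph{In the situation of Theorem 1 (a), suppose that $E$ has a rational $p$-isogeny. Then there are $c_1,c_2>0$ such that}
$$
c_1\,p^{3n}\leq\rk_p\Cl(k_n)\leq c_2\,p^{3n}\qquad\text{\emph{for all large }}n .
$$

\hd{Proof} Only the upper bound remains to be shown. The field $k_2$ is a Galois $p$-extension of an abelian field containing $\mu_{2p}$. By \cite{FW} and \cite{Iw}, its cyclotomic $\Z_p$-extension $k_2^c$ has $\mu=0$. The group $H=\Gal(k_\infty/k_2^c)$ is pro-$p$ of dimension $3$.

Let $L$ be the largest unramified abelian extension of $k_\infty$ of exponent $p$, and put $\bar X=\Gal(L/k_\infty)$. Finitely many primes ramify in $L/k_2^c$, and their inertia groups embed in $H$. Since $\mu=0$, the group $H^1(\Gal(L/k_2^c),\F_p)$ is therefore finite. As $H^2(H,\F_p)$ is finite, so is $\bar X_H$. By Nakayama's lemma $\bar X$ is finitely generated over $\F_p[[H]]$. Hence its coinvariants under $\G_n=\Gal(k_\infty/k_n)$ have dimension $O(p^{3n})$. Finally
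$$
\rk_p\Cl(k_n)\leq\dim\bar X_{\G_n}+\dim H^1(\G_n,\F_p),
$$
and the last term is bounded.

\hd{Remark} The curve $y^2+y=x^3-x^2$ of conductor $11$ has a rational $5$-isogeny and is supersingular at $19$ and $29$. So the class group of $\Q(\sqrt[5]{551},E[5^n])$ has $5$-rank of exact order $5^{3n}$.

\hd{Corollary 3} \emph{Let $\G\subset GL_r(\Z_p)$, let $\G_n$ be the kernel of reduction modulo $p^n$, and let $h_n$ be the class number of its fixed field $k_n$. If $\lambda$ is any of the lower bounds of Theorem 1 (b), (c), then}
$$
\mathrm{ord}_p(h_n)\geq\lambda n-O(1).
$$

\hd{Proof} Let $M=\Gal(L/k_\infty)$ be a quotient of $X$ which is free over $\Z_p$, of finite rank $\geq\lambda$. Then $\tilde\G=\Gal(L/k)$ is a $p$-adic Lie group. It has finitely many conjugacy classes of non-trivial inertia groups, and each of them injects into $\G$. Let $U\subset\tilde\G$ be open, normal and uniform \cite{DDMS}, and put $U_n=U^{p^n}$. Comparing lattices in the Lie algebras, we find an $e$ such that for all large $n$:

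(i) $\G_{n+e}$ is contained in the image of $U_n$;

(ii) an element of an inertia group of $\tilde\G$ lies in $U_n$ if its image lies in $\G_{n+e}$;

(iii) $M\cap U_n\subset p^{n-e}M$.

\noindent
The extension $L^{U_n}k_{n+e}/k_{n+e}$ is unramified by (ii). By (i) its group is $M/(M\cap U_n)$, and by (iii) this has order at least $p^{\lambda(n-e)}$.

\hd{Corollary 4} \emph{Fix a number $\lambda$. For all elliptic curves $E/\Q$ in a set of density one, with respect to the height, and for all primes $p$, the class number of $\Q(E[p^n])$ has $p$-adic valuation at least $\lambda n-O(1)$.}

\hd{Proof} For $q\geq5$, multiplicative reduction at $q$ is guaranteed by a congruence condition modulo $q$ of density $(q-1)/q^2$. These conditions are independent, and the sum of the densities diverges. So for each $t$, almost all curves have more than $t$ multiplicative primes. Now apply Theorem 1 (c) and Corollary 3.

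\section{Proof of the main theorem}

All three parts are deduced from one inequality, which may be viewed as genus theory with coefficients. Let $K/k$ be a Galois extension, finite or infinite, which is unramified outside a finite set and whose group $G$ is a $p$-adic Lie group. Write $I_v\subset G_v$ for an inertia and a decomposition group at $v$. Let $\Sigma$ be a finite set of places of $k$ containing the infinite ones. Let $X_\Sigma(K)$ be the Galois group of the largest unramified abelian pro-$p$-extension of $K$ which splits completely above $\Sigma$.

By a \emph{coefficient module} $W$ we mean a finite $p$-primary $G$-module, or a finite-dimensional continuous representation of $G$ over a finite extension $\Phi$ of $\Q_p$. In the first case $h(-)$ denotes the length and $W'=\Hom(W,\mu_{p^\infty})$. In the second case $h(-)$ denotes the dimension over $\Phi$ and $W'=W^*(1)$. We write $h^i=h(H^i)$.

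\hd{Definition 5} \emph{The local terms of $W$ are}
$$
\delta_v(W)=
\begin{cases}
h^1(G_v,W)-h^0(G_v,W)& v\in\Sigma,\\
h\bigl(H^1(I_v,W)^{G_v}\bigr)& v\notin\Sigma .
\end{cases}
$$

\hd{Theorem 6} \emph{For every coefficient module $W$,}
$$
h\bigl(\Hom_G(X_\Sigma(K),W)\bigr)\ \geq\ \sum_v\delta_v(W)-\varepsilon(W),
$$
\emph{where $\varepsilon(W)=h^1(G,W)-h^0(G,W)+h^0(k,W')$. If $G$ has $g$ topological generators, then $\varepsilon(W)\leq g\,h(W)$.}

\hd{Proof} We define subgroups $L_v\subset H^1(k_v,W)$. For $v\in\Sigma$, let $L_v$ consist of the classes inflated from $G_v$. For $v\notin\Sigma$, let it consist of the classes inflated from $\Gal(K_wk_v^{nr}/k_v)$. The latter group is an extension of $\hat\Z$ by $I_v$, so in both cases
$$
h(L_v)=h^0(k_v,W)+\delta_v(W).
$$
Almost all $L_v$ are the groups of unramified classes. Let $H^1_L$ be the group of classes in $H^1(k,W)$ which lie in $L_v$ for all $v$. Then
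\begin{equation}
h(H^1_L)\geq h^0(k,W)-h^0(k,W')+\sum_v\bigl(h(L_v)-h^0(k_v,W)\bigr).
\end{equation}
For finite $W$ this is the formula of Greenberg and Wiles (\cite{DDT}, Theorem 2.19), with the dual Selmer group omitted. For a $\Phi$-representation, take a sufficiently large finite set $S$. By Poitou--Tate duality,
$$
h^2(G_S,W)\geq\sum_{v\in S}h^2(k_v,W)-h^0(k,W').
$$
The global and local Euler characteristic formulas turn this into
$$
h^1(G_S,W)-\sum_{v\in S}h^1(k_v,W)\geq h^0(k,W)-h^0(k,W')-\sum_{v\in S}h^0(k_v,W),
$$
which implies (1).

The restriction to $K$ of a class in $H^1_L$ is a $G$-equivariant homomorphism with values in $W$. It vanishes on all inertia groups, and on the decomposition groups above $\Sigma$. So it factors through $X_\Sigma(K)$. The kernel of restriction is $H^1(G,W)$, and the inequality follows.

A cocycle on $G$ is determined by its values on generators, so $h^1(G,W)-h^0(G,W)\leq(g-1)h(W)$. This gives the last claim.

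\medskip\noindent
If $K\supset\mu_{p^\infty}$ and $\Sigma$ consists of the places above $p$ and $\infty$, then $X_\Sigma(K)=X(K)$, because the residue fields of $K$ away from $p$ have no extensions of degree $p$. We always take this $\Sigma$ for such $K$.

\hd{Lemma 7} \emph{(a) If $v\in\Sigma$ and $G_v$ has a quotient $\Z_p$, then $\delta_v(W)\geq0$.}

\noindent\emph{(b) If $v\notin\Sigma$, $v\nmid p$ and $I_v$ is infinite, then $\delta_v(W)=h^0(k_v,W')$.}

\hd{Proof} (a) Let $G_v/N\cong\Z_p$. Then $H^1(G_v,W)$ contains $H^1(\Z_p,W^N)$, which has size $h^0(G_v,W)$.

(b) The absolute Galois group of $K_wk_v^{nr}$ has order prime to $p$. Hence $L_v=H^1(k_v,W)$, and this has size $h^0(k_v,W)+h^0(k_v,W')$ by local duality and the Euler characteristic formula.

\hd{Lemma 8} \emph{Let $W_1,\dots,W_r$ be $\Phi$-representations of $\G$ whose socles $S_i$ are absolutely irreducible and pairwise non-isomorphic. Put $m_i=\dim\Hom_\G(X,W_i)$. Then $\lambda(X)\geq\sum m_i\dim S_i$.}

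\hd{Proof} Let $M$ be the image of the natural map $X\to\bigoplus W_i^{m_i}$. It is compact, hence finitely generated over $\Z_p$. For a simple representation $V$, the space $\Hom_\G(V,W_i)$ has dimension $1$ if $V\cong S_i$, and is zero otherwise. By left exactness, $S_i$ occurs at least $m_i$ times among the composition factors of $M\otimes\Phi$.

\hd{Lemma 9} \emph{Let $\G$ and $\G_n$ be as in Corollary 3, let $M$ be a finitely generated $\Lambda$-module, and let $c>0$.}

\noindent\emph{(a) If $\dim_{\F_p}(M/p)_{\G_n}\geq c\,p^{(d-1)n}$ for all large $n$, then $j(M)\leq j(M/p)\leq2$.}

\noindent\emph{(b) If $\rk_{\Z_p}M_{\G_n}\geq c\,p^{(d-1)n}$ for all large $n$, then $j(M)\leq1$.}

\hd{Proof} We use the following facts from \cite{Ve}. The codimension is unchanged on passing to an open subgroup. For a sufficiently small uniform subgroup, the graded ring of $\Lambda$ with respect to its maximal ideal $\mathfrak m$ is a polynomial ring $\F_p[x_0,\dots,x_d]$. The length of $M/\mathfrak m^iM$ is then, for large $i$, a polynomial of degree $d+1-j(M)$. Replace $\G$ by such a subgroup of $\G_1$.

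(a) The graded ideal of the kernel of $\Lambda\to\F_p[\G/\G^{p^n}]$ contains $x_0,x_1^{p^n},\dots,x_d^{p^n}$. So this kernel contains $\mathfrak m^{dp^n}$. Since $\G^{p^n}\subset\G_n$, we obtain
$$
\dim(M/p)_{\G_n}=O\bigl(p^{(d+1-j(M/p))n}\bigr).
$$

(b) We may divide $M$ by its $\Z_p$-torsion. Then $j(M/p)\leq2$ by (a). Hilbert multiplicities are additive on the exact sequence $0\to M\to M\to M/p\to0$, and this gives $j(M)<j(M/p)$.

\hd{Proof of Theorem 1} (a): Let $F_n\subset\Q(E[p^n])$ be the fixed field of the scalar matrices, so that $\Gal(F_n/\Q)=P_n$. A prime $q\mid a$ is unramified in $\Q(E[p^\infty])$. Its Frobenius element has trace $0$, so the square of this element is the scalar $-q$. Therefore
\begin{equation}
F_n\text{ has at least }\tfrac s2\,|P_n|\text{ primes dividing }a .
\end{equation}

Apply Theorem 6 to $k_n/F_n$, with $W=\mu_p$ and with $\Sigma$ the set of infinite places. At a prime $v\mid a$ the inertia group is isomorphic to $\mu_p$ as a $G_v$-module, so $\delta_v=1$. At the other finite primes $\delta_v\geq0$. A complex place has $\delta_v=-1$. A real place has $\delta_v=0$, also for $p=2$, since $k_n$ is totally imaginary. The group $\Gal(k_n/F_n)$ is an extension of a subgroup of $(\Z/p^n)^\times$ by $\mu_p$, so it has three generators. Together with (2), this gives the bound for $\rk_p\Cl(k_n)$.

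Now apply the same argument to $k_\infty/F_n$. The places above $p$ have $\delta_v\geq0$ by Lemma 7 (a). The number of generators of $\Gal(k_\infty/F_n)$ is bounded in $n$, since the compact $p$-adic Lie group $\Gal(k_\infty/\Q)$ has finite rank. An equivariant map $X\to\mu_p$ factors through $(X/p)_{\G_n}$. Hence
$$
\dim(X/p)_{\G_n}\geq\frac{s-1}2\,|P_n|-O(1),
$$
and Lemma 9 (a) applies with $d=4$.

\medskip\noindent
(b): Passing to an open subgroup of $\G$ does not change $\lambda(X)$ and does not decrease $t$. So we may assume that $\G$ acts trivially on the centre $\mathfrak z$ of its Lie algebra $\mathfrak g$, and that the Zariski closure $\mathbf G$ of its image in $GL(\mathfrak g)$ is connected. Write $\mathbf G=\mathbf U\rtimes\mathbf L$ with $\mathbf U$ unipotent and $\mathbf L$ reductive, and extend scalars to a field $\Phi$ splitting $\mathbf L$.

Let $T$ be the set of the $t$ given primes. By Theorem 6 and Lemma 7 there is a constant $C$, depending only on $\G$ and $N$, with
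\begin{equation}
\dim\Hom_\G(X,W)\geq\sum_{v\in T}h^0(k_v,W')-C\dim W
\end{equation}
for all $\Phi$-representations $W$.

For an irreducible representation $R$ of $\mathbf L$ of highest weight $\omega$, let $R^{[i]}$ be the one of highest weight $i\omega$. Recall that $B(R)=\bigoplus_{i\geq0}R^{[i]}$ is a quotient ring of $\Sym R$ and an integral domain: it is the ring of sections of the powers of a line bundle on the flag variety. In particular $\dim R^{[i+1]}\leq\dim R\cdot\dim R^{[i]}$. There are two cases.

\smallskip
\emph{Case 1: $\mathbf L$ acts non-trivially on $\mathbf U^{ab}$.} Then $\mathbf G$ has a quotient $R\rtimes\mathbf L$ with $R$ irreducible and non-trivial. Let $B_m$ be the quotient of $B(R)$ by the part of degree $>m$. Let $r\in R$ act on it by multiplication with $\exp(r)$. This makes $B_m$ a representation of $\mathbf G$.

Because $B(R)$ is a domain, the $R$-invariants of $B_m$ form exactly the top piece $R^{[m]}$, which is therefore the socle. These socles are pairwise distinct, since $\omega\neq0$. The piece of degree zero is a trivial quotient of $B_m$. So $W_m=B_m(1)$ has $h^0(k_v,W_m')\geq1$ for every $v$, and (3) gives
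$$
\dim\Hom_\G(X,W_m)\geq t-C\dim B_m .
$$
Suppose $t\geq2C$, and let $m$ be maximal with $\dim B_m\leq t/2C$. Lemma 8, applied to $W_0,\dots,W_m$, yields
$$
\lambda(X)\geq\frac t2\,\dim B_m\geq\frac{t^2}{4C(1+\dim R)} .
$$

\smallskip
\emph{Case 2: $\mathbf L$ acts trivially on $\mathbf U^{ab}$, hence on $\mathbf U$.} An element $z$ of the centre of $\mathbf L$ is then an automorphism of $\mathfrak g$ commuting with every $\mathrm{ad}\,x$. So it acts trivially on $\mathfrak g/\mathfrak z$. It also acts trivially on $\mathfrak z$, and it is semisimple, so $z=1$. Thus $\mathbf G$ has no non-trivial characters.

For $v\in T$, the Lie algebra of $I_v$ is a line in $\mathfrak g$ on which $\G_v$ acts by the cyclotomic character. Fix a composition series of $\mathfrak g\otimes\Phi$. There is one composition factor $R$ in which, for at least $t/d$ primes $v\in T$, this line gives rise to a non-zero vector $n_v$. As $R$ is non-trivial, we have $\dim R\geq2$, and so $\dim R^{[i]}\to\infty$.

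Put $W=(R^{[i]})^*(i+1)$. Then $n_v^i$ defines a non-zero $\G_v$-invariant of $W'=R^{[i]}(-i)$, and (3) gives
$$
\dim\Hom_\G(X,W)\geq t/d-C\dim R^{[i]} .
$$
Suppose $t\geq2Cd$, and let $i$ be maximal with $\dim R^{[i]}\leq t/2Cd$. Then Lemma 8 yields $\lambda(X)\geq t^2/4Cd^3$.

\medskip\noindent
(c): We apply Theorem 6 over $k=\Q$ and compute the terms.

In the first case let $0\to\Q_p(1)\to V\to\Q_p\to0$ be the Kummer representation of $b$, and put $W_m=(\Sym^{m-1}V)(1)$ for $m\geq1$. This is uniserial with composition factors $\Q_p(1),\dots,\Q_p(m)$ and socle $\Q_p(m)$. The group $\G$ is an extension of $\Z_p^\times$ by a subgroup $U\cong\Z_p(1)$, which acts on $W_m$ with a single Jordan block. Hence $H^1(U,W_m)=\Q_p$, and
$$
h^0(\G,W_m)=0,\qquad h^1(\G,W_m)=1,\qquad h^0(\Q,W_m')=1 .
$$
So $\varepsilon(W_m)=2$. The class of $b$ in $H^1(\Q_p,\Q_p(1))$ is non-zero, so the same computation applies to $\G_p$ and gives $\delta_p=1$. Moreover $\delta_\infty=-\lfloor m/2\rfloor$, and $\delta_q\geq1$ for each prime $q\mid b$ different from $p$. By Lemma 8,
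$$
\lambda(X)\geq\sum_{m=1}^{2t-1}\bigl(t-1-\lfloor m/2\rfloor\bigr)=(t-1)^2 .
$$

In the second case $E$ has no complex multiplication, so $\G$ is open in $GL_2(\Z_p)$. The representations $W_i=(\Sym^{2i}V_pE)(1)$, $i\geq0$, are absolutely irreducible of dimension $2i+1$. A scalar $z$ acts on $W_i$ by $z^{2i+2}$, so $H^*(\G,W_i)=0$. Thus $\varepsilon(W_0)=1$, and $\varepsilon(W_i)=0$ for $i>0$. We have $\delta_p\geq0$ and $\delta_\infty=-i$.

At each of the $t$ primes $q$, the curve is a twist of a Tate curve by a character of order at most $2$. Hence $W_i$ has the local quotient $\Q_p(1)$, and $\delta_q\geq1$. By Lemma 8,
$$
\lambda(X)\geq\sum_{i=0}^{t-1}(2i+1)(t-i)-1=1^2+\dots+t^2-1 .
$$
This completes the proof of Theorem 1.

\medskip\noindent
In part (a) the ramification at the supersingular primes was placed in the base field. If we place it in the coefficients, pseudo-nullity fails.

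\hd{Theorem 10} \emph{Let $E$, $p$ and $a$ be as in Theorem 1 (a), but let $k=\Q$ and $k_\infty=\Q(E[p^\infty])$. Let}
$$
0\to\mu_{p^\infty}\to A\to\Q_p/\Z_p\to0
$$
\emph{be the extension with Kummer class $a$, that is, the $p$-divisible group of the $1$-motive $[\Z\to\mathbb G_m]$, $1\mapsto a$. Then $Y(A)$ is not pseudo-null.}

\hd{Proof} Let $N_n$ be the kernel of the map from $\mathcal O_{F_n}[1/a]^\times\otimes\Z_p$ to the pro-$p$-completion of the product of the local unit groups above $p$. By (2) and Dirichlet's unit theorem,
$$
\rk N_n\geq\Bigl(\frac12+\frac s2\Bigr)|P_n|-1-|P_n|=\frac{s-1}2\,|P_n|-1 .
$$
Consider the maps
$$
N_n\otimes\Q_p/\Z_p\to H^1(F_n,\mu_{p^\infty})\to H^1(k_\infty,\mu_{p^\infty})\to H^1(k_\infty,A).
$$
The first has finite kernel. The kernel of the second has finite exponent, because some central element of $\Gal(k_\infty/F_n)$ acts non-trivially on $\mu_{p^\infty}$. The kernel of the third is $a\otimes\Q_p/\Z_p$. So the image of the composite has corank at least $\rk N_n-1$, and it is fixed by $\G_n$.

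We claim that this image is trivial at every prime $w$ of $k_\infty$. For $w\mid p$ this is the definition of $N_n$. For $w\nmid p$ the units of $k_{\infty,w}$ are $p$-divisible, which settles the case $w\nmid pa$. For $w\mid a$, the field $k_{\infty,w}$ is absolutely unramified and $a$ is a uniformizer. Hence $H^1(k_{\infty,w},\mu_{p^\infty})=a\otimes\Q_p/\Z_p$, and this group maps to zero in $H^1(k_{\infty,w},A)$.

Lemma 9 (b) now gives $j(Y(A))\leq1$.

\hd{Remark} For both constituents of $A$ the dual fine Selmer group is a Tate twist of $X$, which is conjectured to be pseudo-null. So a proof of Conjecture B cannot apply to all representations of geometric origin. Failures of cotorsion for groups of locally trivial classes over commutative rings are discussed by Greenberg \cite{Gr}.

\medskip\noindent
We close with three further statements obtained from finite coefficient modules. The first shows that at the prime $2$ no extension of the base field is needed. For odd $p$ it should be compared with Washington's theorem \cite{Wa}, by which the $2$-part of the class number is bounded in $\Q(\mu_{p^\infty})$.

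\hd{Theorem 11} \emph{Let $E$, $p$ and $a$ be as in Theorem 1 (a), and let $E^a$ be the quadratic twist of $E$ by $a$. Then}
$$
\rk_2\Cl(\Q(E^a[p^n]))\geq\frac{s-1}2\,|P_n|-2\qquad(n\geq2).
$$
\emph{For $p=2$ and $k_\infty=\Q(E^a[2^\infty])$ one has $j(X)\leq2$.}

\hd{Proof} The twist has the same fields $F_n$. The Galois group of $\Q(E^a[p^n])/F_n$ consists of scalars, so it has two generators. Its inertia group at a prime dividing $a$ is $\{\pm1\}$. Now repeat the proof of Theorem 1 (a), using Theorem 6 for the prime $2$ and $W=\mu_2$.

\medskip\noindent
Next, the bound of Theorem 1 (c) is visible in the first layer when $p$ is large.

\hd{Theorem 12} \emph{Suppose that the denominator of the $j$-invariant of $E/\Q$ has $t\geq1$ prime divisors. Then for all but finitely many primes $p$,}
$$
\rk_p\Cl(\Q(E[p]))\geq1^2+2^2+\dots+t^2-1 .
$$

\hd{Proof} By \cite{Se} we may assume that $G=\Gal(\Q(E[p])/\Q)$ is $GL_2(\F_p)$. We may also assume that $p>2t+1$, and that $p$ divides neither the denominator nor the exponents of the primes in it. Take $\Sigma=\{\infty\}$ and $W_i=\Sym^{2i}E[p]\otimes\mu_p$ for $0\leq i<t$. These modules are absolutely irreducible and distinct, and the scalars act non-trivially on them. So $\varepsilon(W_i)$ and $\delta_\infty$ are as in the proof of Theorem 1 (c).

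At each of the $t$ primes $q$, inertia acts on $W_i$ through a group $\mu_p$, with a single Jordan block of size $2i+1<p$. The norm of this group is therefore zero on $W_i$, and $H^1(I_q,W_i)=(W_i)_{I_q}(-1)=\F_p$. Thus $\delta_q=1$, and we conclude as before.

\medskip\noindent
Finally, the quadratic bound of Theorem 1 (b) has a counterpart in classical Iwasawa theory. It is of interest for totally real fields, where Greenberg's conjecture predicts that $X$ is finite.

\hd{Theorem 13} \emph{Let $L/k$ be cyclic of degree $p$ and ramified at $t\geq2$ primes not above $p$. Let $K$ be the cyclotomic $\Z_p$-extension of $L$, and let $r$ be the number of infinite places of $k$. Then for every $m\geq0$ the $\Z_p$-length of $X(K)$ is at least}
$$
(t-2)\,m-r\binom{m+1}2 .
$$
\emph{In particular, for $k=\Q$ the order of $X(K)$ is at least $p^{(t-2)(t-3)/2}$.}

\hd{Proof} We have $G=\Gal(K/k)=D\times\Gamma$, with $D$ of order $p$ and $\Gamma\cong\Z_p$. Again $X(K)=X_\Sigma(K)$, where $\Sigma$ is the set of places above $p$ and $\infty$. The quotient of $\Z_p[[G]]$ by the norm of $D$ is the regular local ring $R\cong\Z_p[\zeta_p][[T]]$, with maximal ideal $\mathfrak m=(\pi,T)$, where $\pi=\zeta_p-1$. Let $W$ be the Pontrjagin dual of $R/\mathfrak m^m$. It has length $\binom{m+1}2$.

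The group $H^1(D,W)=W/\pi W$ is dual to
$$
(R/\mathfrak m^m)[\pi]=\mathfrak m^{m-1}/\mathfrak m^m ,
$$
so it is a trivial $G$-module of length $m$. Hence $\delta_v=m$ at each of the $t$ primes, and $h^1(G,W)-h^0(G,W)=m$. Taking invariants under inertia at one of these primes shows that $h^0(k,W')\leq m$. So $\varepsilon(W)\leq2m$. Further, $\delta_v\geq0$ for $v\mid p$ by Lemma 7 (a), and $\delta_v\geq-\binom{m+1}2$ for $v\mid\infty$. Theorem 6 gives the first claim, and $m=t-2$ gives the second.

\end{document}
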